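# From Eager to Lazy: A Short Proof that Monadic Cores Induce Evidenced Frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monadic Combinatory Algebras (MCAs) are combinatory algebras whose application may have computational effects. Cohen, Grunfeld, Kirst and Miquey showed that an MCA with a modality and a separator induces an evidenced frame, and hence a realizability tripos. This paper gives a simpler proof of that theorem, with the same hypotheses and conclusion. We change two encodings: a pair computes only the component that is requested, and a function receives the whole pair in which its argument is stored. The conjunction laws and currying then need only the return axiom of the modality. Transitivity and evaluation are each one instance of a sequencing rule, which is our only lemma.

## 1 Introduction

Partial Combinatory Algebras (PCAs) supply the programs from which traditional realizability models are built [12]. To admit effects such as state, nondeterminism and control, Cohen, Grunfeld, Kirst and Miquey [3], following [5], let application take values in a monad. Their main theorem on realizability [3, Thm. 16] states that such an algebra, together with a modality and a separator, induces an *evidenced frame* in the sense of Cohen, Miquey and Tate [6]. Both the triposes and the assemblies of [3] are obtained through it.

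The theorem has since been applied to Lawvere–Tierney topologies [14] and to probabilistic computation [7], and it has a syntactic counterpart [4]. Castro *et al.* [2] extend the construction to an arbitrary base topos. We work over **Set**. Our comparison is with the full proof in the appendix of [3], and we have not examined the proofs of the variants in [2, 4].

Most of the proof in [3] is spent on two laws, pairing and evaluation, whose witnesses run both components of a pair in succession. What is known about one component must then be carried across the effects of the other. This takes three auxiliary inequalities for the modality and an uncurrying lemma with four nested modalities. Using pairs of values, as is customary for PCAs, would still leave two computations to be sequenced in the pairing law.

Our witnesses never have to sequence the two components. First, a projection *selects* a component before anything is run, so pairing needs no sequencing. Second, a realizer of an implication takes *any pair whose second component realizes the premise*. Evaluation therefore runs only the first component and passes the original pair to the result.

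Both programming devices are known. The first is the lazy product of call-by-name languages (see Levy [10]). The second is method invocation by self-application, as in Kamin [9], and it resembles Abadi and Cardelli's encoding of a function as an object that reads its own argument field [1]. Our sequencing rule is Hoare's composition rule [8] with a side hypothesis, stated for modalities in the style of Moggi and Pitts [11, 13]. The top element, the conjunction predicate, and the evidence for identity, composition and projections are those of [3]. The contribution here is the use of the two devices to remove the difficult cases of the proof.

**Outline and Main contributions.**

- Sec. 2 recalls the definitions needed to state the theorem.
- Secs. 3.1 and 3.2 prove it directly from those definitions.
- Sec. 3.3 compares the two proofs. It also recovers the implication of [3] and shows that the one remaining use of a side hypothesis cannot be removed.
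- Sec. 4 concludes.

## 2 Background

This section recalls the setting of [3], writing named variables for de Bruijn levels.

### 2.1 Monadic Combinatory Algebras

Fix a monad $M$ on **Set**, with return $[a]$ and bind $\mathsf{let}\ a\Leftarrow m\ \mathsf{in}\ g(a)$. Let $\mathbb A$ be a set of *codes* with an application $(-)\cdot(-):\mathbb A\times\mathbb A\to M\mathbb A$. *Expressions* are built from variables and codes by formal application, written as juxtaposition and associating to the left. Closed expressions are evaluated by

$$\nu(c):=[c],\qquad \nu(t\,t'):=\mathsf{let}\ f\Leftarrow\nu(t)\ \mathsf{in}\ \mathsf{let}\ a\Leftarrow\nu(t')\ \mathsf{in}\ f\cdot a .$$

**Definition 1 (MCA).** $\mathbb A$ is a *monadic combinatory algebra* if each expression $t$ with variables among $x_0,\dots,x_n$ is assigned a code $\lambda x_0\dots x_n.\,t$, in such a way that for all $c\in\mathbb A$,

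$$(\lambda x_0x_1\dots x_n.\,t)\cdot c=[\lambda x_1\dots x_n.\,t\{c/x_0\}]\quad(n\ge1),\qquad(\lambda x_0.\,t)\cdot c=\nu(t\{c/x_0\}).$$

The left unit law of $M$ gives $\nu(c\,c')=c\cdot c'$ for codes $c,c'$. Since $\nu(t\,t')$ depends only on $\nu(t)$ and $\nu(t')$, a subexpression that evaluates to $[c]$ may be replaced by $c$. Every equation between computations below follows from these facts, the left unit law and Def. 1.

### 2.2 Monadic Cores

Let $(\Omega,\le)$ be a complete Heyting prealgebra with top $\mathbf 1$, bottom $\mathbf 0$, binary meet $\sqcap$, arbitrary meets $\bigwedge$ and implication $\sqsupset$. Thus $\theta\sqcap\alpha\le\beta$ iff $\theta\le\alpha\sqsupset\beta$. A modality turns a predicate on values into a postcondition on computations.

**Definition 2 ($M$-modality).** An *$M$-modality* is a natural transformation $\Diamond_X:MX\to(X\to\Omega)\to\Omega$, written $\langle m\rangle\phi:=\Diamond(m)(\phi)$, that satisfies the following.

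- **After-Return.** $\ \phi(a)\le\langle[a]\rangle\phi$.
- **After-Bind.** $\ \langle m\rangle\big(a\mapsto\langle g(a)\rangle\psi\big)\le\langle\mathsf{let}\ a\Leftarrow m\ \mathsf{in}\ g(a)\rangle\psi$.
- **Internal Monotonicity.** $\ \bigwedge_a\big(\phi(a)\sqsupset\psi(a)\big)\le\langle m\rangle\phi\sqsupset\langle m\rangle\psi$.

The prefix $\langle m\rangle$ binds more tightly than $\sqcap$ and $\sqsupset$.

**Definition 3 (Monadic Core).** A *separator* is a set $\mathcal S\subseteq\mathbb A$ with two properties:

- *Combinatory completeness:* $\lambda x_0\dots x_n.\,t\in\mathcal S$ whenever all codes occurring in $t$ lie in $\mathcal S$.
- *Progress:* $\langle c\cdot c'\rangle(r\mapsto\mathbf 0)\le\mathbf 0$ for all $c,c'\in\mathcal S$.

A *monadic core* is a tuple $(\mathbb A,\Omega,\Diamond,\mathcal S)$ consisting of an MCA, a complete Heyting prealgebra, an $M$-modality and a separator.

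### 2.3 Evidenced Frames

**Definition 4 (Evidenced Frame [6]).** Consider a set $\Phi$ of propositions, a set $E$ of evidence, and a relation $\phi\xrightarrow{e}\psi$ on $\Phi\times E\times\Phi$. This triple is an *evidenced frame* when it carries the constructs below. The laws range over all propositions, all evidence and all $\Psi\subseteq\Phi$.

| | Constructs | Laws |
|---|---|---|
| *Reflexivity* | $e_{\mathsf{id}}\in E$ | $\phi\xrightarrow{e_{\mathsf{id}}}\phi$ |
| *Transitivity* | $e_1;e_2\in E$ | If $\phi_1\xrightarrow{e_1}\phi_2$ and $\phi_2\xrightarrow{e_2}\phi_3$, then $\phi_1\xrightarrow{e_1;e_2}\phi_3$. |
| *Top* | $\top\in\Phi$ and $e_\top\in E$ | $\phi\xrightarrow{e_\top}\top$ |
| *Conjunction* | $\phi_1\wedge\phi_2\in\Phi$ and $\pi_1,\pi_2,\mathsf{pair}(e_1,e_2)\in E$ | $\phi_1\wedge\phi_2\xrightarrow{\pi_i}\phi_i$. If $\phi\xrightarrow{e_i}\phi_i$ for $i=1,2$, then $\phi\xrightarrow{\mathsf{pair}(e_1,e_2)}\phi_1\wedge\phi_2$. |
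| *Universal Implication* | $(\phi\supset\Psi)\in\Phi$ and $\mathsf{cur}(e),e_{\mathsf{eval}}\in E$ | If $\phi_1\wedge\phi_2\xrightarrow{e}\psi$ for all $\psi\in\Psi$, then $\phi_1\xrightarrow{\mathsf{cur}(e)}\phi_2\supset\Psi$. For all $\psi\in\Psi$, $(\phi\supset\Psi)\wedge\phi\xrightarrow{e_{\mathsf{eval}}}\psi$. |

## 3 MCA-induced Evidenced Frames

Fix a monadic core $(\mathbb A,\Omega,\Diamond,\mathcal S)$. We first introduce the two tools of the proof and then give the construction.

### 3.1 Lazy Pairs and Sequencing

A lazy pair stores two programs and their common input, and it lets its caller choose which program to run. Define

$$p_1:=\lambda xy.\,x,\qquad p_2:=\lambda xy.\,y,\qquad D:=\lambda y_1y_2xz.\,z\,y_1\,y_2\,x .$$

For codes $u_1,u_2,c$, put $d(u_1,u_2,c):=\lambda z.\,z\,u_1\,u_2\,c$. Then

$$\nu(D\,u_1\,u_2\,c)=[d(u_1,u_2,c)],\qquad d(u_1,u_2,c)\cdot p_i=\nu(p_i\,u_1\,u_2\,c)=u_i\cdot c. \tag{1}$$

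After-Bind and Internal Monotonicity enter the proof only through the next rule.

**Lemma 5 (Sequencing).** *If $\theta\le\langle m\rangle\phi$, and $\theta\sqcap\phi(a)\le\langle g(a)\rangle\psi$ for all $a$, then $\theta\le\langle\mathsf{let}\ a\Leftarrow m\ \mathsf{in}\ g(a)\rangle\psi$.*

*Proof.* Put $\chi(a):=\langle g(a)\rangle\psi$. The second hypothesis and Internal Monotonicity give $\theta\le\bigwedge_a(\phi(a)\sqsupset\chi(a))\le\langle m\rangle\phi\sqsupset\langle m\rangle\chi$. With the first hypothesis this yields $\theta\le\langle m\rangle\chi$, and After-Bind concludes. ∎

### 3.2 The Construction

**Theorem 6 (Evidenced Frame over a Monadic Core [3, Thm. 16]).** *For every monadic core $(\mathbb A,\Omega,\Diamond,\mathcal S)$, the triple $(\Omega^{\mathbb A},\mathcal S,\cdot\xrightarrow{\cdot}\cdot)$ is an evidenced frame, where*

$$\phi\xrightarrow{e}\psi\quad:\Longleftrightarrow\quad\forall c\in\mathbb A.\ \ \phi(c)\le\langle e\cdot c\rangle\psi .$$

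*Proof.* Define the connectives by $\top(c):=\mathbf 1$ and

$$
\begin{aligned}
(\phi_1\wedge\phi_2)(c)&:=\langle c\cdot p_1\rangle\phi_1\sqcap\langle c\cdot p_2\rangle\phi_2,\\
(\phi\supset\Psi)(f)&:=\bigwedge_{\psi\in\Psi,\ c\in\mathbb A}\big(\langle c\cdot p_2\rangle\phi\sqsupset\langle f\cdot c\rangle\psi\big).
\end{aligned}
$$

Define the evidence by

$$
\begin{aligned}
e_{\mathsf{id}}:=e_\top&:=\lambda x.\,x, & e_1;e_2&:=\lambda x.\,e_2\,(e_1\,x),\\
\pi_i&:=\lambda x.\,x\,p_i, & \mathsf{pair}(e_1,e_2)&:=\lambda xz.\,z\,e_1\,e_2\,x,\\
e_{\mathsf{eval}}&:=\lambda x.\,x\,p_1\,x, & \mathsf{cur}(e)&:=\lambda xy.\,e\,\big(D\,(p_1\,x)\,y\,p_2\big).
\end{aligned}
$$

Combinatory completeness puts $p_1,p_2,D$ in $\mathcal S$, and then all of these codes whenever $e,e_1,e_2\in\mathcal S$. By (1) we also have

$$(\phi_1\wedge\phi_2)\big(d(u_1,u_2,c)\big)=\langle u_1\cdot c\rangle\phi_1\sqcap\langle u_2\cdot c\rangle\phi_2. \tag{2}$$

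***Reflexivity and Top.*** We have $(\lambda x.\,x)\cdot c=[c]$. After-Return gives $\phi(c)\le\langle[c]\rangle\phi$ and $\phi(c)\le\top(c)\le\langle[c]\rangle\top$.

***Transitivity.*** We have $(e_1;e_2)\cdot c=\mathsf{let}\ a\Leftarrow e_1\cdot c\ \mathsf{in}\ e_2\cdot a$. The premises give $\phi_1(c)\le\langle e_1\cdot c\rangle\phi_2$ and $\phi_2(a)\le\langle e_2\cdot a\rangle\phi_3$ for all $a$. Apply Lem. 5 with $\theta:=\phi_1(c)$.

***Conjunction.*** The projection laws hold by the definition of $\wedge$, since $\pi_i\cdot c=c\cdot p_i$. For pairing, we have $\mathsf{pair}(e_1,e_2)\cdot c=[q]$ with $q:=d(e_1,e_2,c)$. The premises, (2) and After-Return give

$$\phi(c)\le\langle e_1\cdot c\rangle\phi_1\sqcap\langle e_2\cdot c\rangle\phi_2=(\phi_1\wedge\phi_2)(q)\le\langle[q]\rangle(\phi_1\wedge\phi_2).$$

***Universal Implication.*** For currying, fix $a\in\mathbb A$ and put $k:=\lambda y.\,a$, so that $p_1\cdot a=[k]$ and $k\cdot p_2=[a]$. We have $\mathsf{cur}(e)\cdot a=[f]$ with $f:=\lambda y.\,e\,(D\,(p_1\,a)\,y\,p_2)$. Given $c\in\mathbb A$, (1) shows that $f\cdot c=e\cdot q$ with $q:=d(k,c,p_2)$. For each $\psi\in\Psi$, After-Return, (2) and the premise give

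$$\phi_1(a)\sqcap\langle c\cdot p_2\rangle\phi_2\ \le\ \langle k\cdot p_2\rangle\phi_1\sqcap\langle c\cdot p_2\rangle\phi_2\ =\ (\phi_1\wedge\phi_2)(q)\ \le\ \langle f\cdot c\rangle\psi .$$

As $c$ and $\psi$ were arbitrary, $\phi_1(a)\le(\phi_2\supset\Psi)(f)\le\langle[f]\rangle(\phi_2\supset\Psi)$.

For evaluation, we have $e_{\mathsf{eval}}\cdot c=\mathsf{let}\ f\Leftarrow c\cdot p_1\ \mathsf{in}\ f\cdot c$. Let $\psi\in\Psi$ and $\theta:=((\phi\supset\Psi)\wedge\phi)(c)$. Then $\theta\le\langle c\cdot p_1\rangle(\phi\supset\Psi)$, and for every $f$,

$$\theta\sqcap(\phi\supset\Psi)(f)\ \le\ \langle c\cdot p_2\rangle\phi\sqcap\big(\langle c\cdot p_2\rangle\phi\sqsupset\langle f\cdot c\rangle\psi\big)\ \le\ \langle f\cdot c\rangle\psi .$$

Lem. 5 gives $\theta\le\langle e_{\mathsf{eval}}\cdot c\rangle\psi$. ∎

By [6, Def. V.4 and Thm. V.5], every evidenced frame $(\Phi,E,\to)$ yields a tripos. Its fibre over a set $I$ is $\Phi^I$, with $\varphi\le_I\psi$ iff a single $e\in E$ satisfies $\varphi(i)\xrightarrow{e}\psi(i)$ for all $i$, and reindexing is precomposition. This description involves only the triple, so we obtain the same tripos as [3].

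**Corollary 7.** *For every monadic core, the sets $(\Omega^{\mathbb A})^I$ form a tripos under precomposition and the preorders*

$$\varphi\le_I\psi\quad:\Longleftrightarrow\quad\exists e\in\mathcal S.\ \forall i\in I.\ \forall c\in\mathbb A.\ \ \varphi(i)(c)\le\langle e\cdot c\rangle\big(\psi(i)\big).$$

### 3.3 Connection to the Original Proof

The proof of Thm. 6 does not depend on this section, which explains what has been saved.

The pairing evidence of [3] is $\lambda xz.\,z\,(e_1\,x)\,(e_2\,x)$. Under call-by-value, either projection of the resulting pair runs both $e_1\cdot c$ and $e_2\cdot c$, so a modal argument is needed where we have equation (2). The implication of [3] takes an evaluated argument, so evaluation must also run both components.

The table counts the instances of After-Bind, and the *frame steps*, in which a side hypothesis is carried across a computation. Transitivity has no frame step, because it does not use $\theta$ in the second hypothesis of Lem. 5.

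| Law | After-Bind in [3] | After-Bind here | Frame steps in [3] | Frame steps here |
|---|---|---|---|---|
| Transitivity | 1 | 1 | 0 | 0 |
| Pairing | 4 | 0 | 2 | 0 |
| Evaluation | 3 | 1 | 3 | 1 |
| **Total** | **8** | **2** | **5** | **1** |

The statement of the theorem does not prescribe the connectives. Our $\top$ and $\wedge$ are nevertheless those of [3], and its implication costs only one more use of Lem. 5 (see Appx. A).

**Proposition 8.** *Thm. 6 also holds with $\supset$ replaced by the implication of [3],*

$$(\phi\supset_v\Psi)(f):=\bigwedge_{\psi\in\Psi,\ b\in\mathbb A}\big(\phi(b)\sqsupset\langle f\cdot b\rangle\psi\big).$$

Our argument for every law except evaluation works with ordinary monotonicity, which says that $\phi\le\psi$ pointwise implies $\langle m\rangle\phi\le\langle m\rangle\psi$. The next example shows that the theorem fails under this weaker axiom, whatever connectives are chosen. Hence the remaining frame step cannot be removed. The example rests on the familiar fact that the closed sets of a closure operator need not form a distributive lattice.

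**Example 9.** Let $M$ be the identity monad, $\mathbb A=\mathcal S=\{*\}$ and $\Omega=\mathcal P(\{1,2,3\})$. Let $j(U):=U$ if $U$ has at most one element, and $j(U):=\{1,2,3\}$ otherwise. Put $\langle m\rangle\phi:=j(\phi(m))$, which is natural. The map $j$ is inflationary, idempotent and monotone, and it fixes $\emptyset$. So After-Return, After-Bind, ordinary monotonicity and progress all hold.

Propositions are elements of $\Omega$, with $U\to V$ iff $U\subseteq j(V)$. Suppose this triple were an evidenced frame, and let $N:=(\{3\}\supset\{\emptyset\})$ be its implication from $\{3\}$ to $\emptyset$. For $i=1,2$, the projections force $\{i\}\wedge\{3\}=\emptyset$, so currying gives $\{i\}\to N$. Thus $j(N)$ contains $1$ and $2$, and therefore also $3$. Pairing and evaluation now give $\{3\}\to N\wedge\{3\}\to\emptyset$. By transitivity $\{3\}\subseteq\emptyset$, a contradiction.

## 4 Conclusion and Future Work

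With lazy pairs and self-application, the passage from a monadic core to an evidenced frame needs After-Return and two instances of one sequencing rule. The proof is constructive. It does not use joins in $\Omega$, naturality of the modality, or progress of the separator.

Unlike the proof in [3], ours has not been mechanized. Natural next steps are to add it to the Rocq development accompanying [3] and to adapt it to the internal setting of [2].

## A Proof of Prop. 8

Only the two implication laws change. Take

$$\mathsf{cur}(e):=\lambda xy.\,e\,\big(D\,(p_1\,x)\,(p_1\,y)\,p_2\big),\qquad e_{\mathsf{eval}}:=\lambda x.\,x\,p_1\,(x\,p_2).$$

These codes lie in $\mathcal S$ as before.

For currying, write $k_a:=\lambda y.\,a$. We have $\mathsf{cur}(e)\cdot a=[f]$ with $f:=\lambda y.\,e\,(D\,(p_1\,a)\,(p_1\,y)\,p_2)$, and $f\cdot b=e\cdot d(k_a,k_b,p_2)$ for all $b$. For each $\psi\in\Psi$, After-Return, (2) and the premise give

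$$\phi_1(a)\sqcap\phi_2(b)\le(\phi_1\wedge\phi_2)\big(d(k_a,k_b,p_2)\big)\le\langle f\cdot b\rangle\psi .$$

Hence $\phi_1(a)\le(\phi_2\supset_v\Psi)(f)\le\langle[f]\rangle(\phi_2\supset_v\Psi)$.

For evaluation, we have $e_{\mathsf{eval}}\cdot c=\mathsf{let}\ f\Leftarrow c\cdot p_1\ \mathsf{in}\ g(f)$, where $g(f):=\mathsf{let}\ b\Leftarrow c\cdot p_2\ \mathsf{in}\ f\cdot b$. Let $\psi\in\Psi$, and put

$$\theta:=\big((\phi\supset_v\Psi)\wedge\phi\big)(c),\qquad\theta_f:=\theta\sqcap(\phi\supset_v\Psi)(f).$$

Since $\theta_f\le\langle c\cdot p_2\rangle\phi$ and $\theta_f\sqcap\phi(b)\le\langle f\cdot b\rangle\psi$ for all $b$, Lem. 5 gives $\theta_f\le\langle g(f)\rangle\psi$ for every $f$. Since also $\theta\le\langle c\cdot p_1\rangle(\phi\supset_v\Psi)$, a second application gives $\theta\le\langle e_{\mathsf{eval}}\cdot c\rangle\psi$. ∎
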